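\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Concentration from one sweep of a heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maurer's general concentration theorem for functions
of independent variables. Its main step, the subadditivity of entropy, is
obtained by resampling each coordinate once and applying $\ln w\leq w-1$ to a
single random variable of mean one. The loss in the entropy bound is exactly
the mutual information between the states before and after the resampling.
\end{abstract}

\section{Introduction}

A function of many independent variables is unlikely to be far from its mean
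if no single variable has much influence on it. The entropy method, developed
by Ledoux \cite{Ledoux} and presented at length in \cite{BLM,RS}, turns this
principle into exponential tail bounds. Maurer \cite{Maurer} formulated the
method in thermodynamic terms and condensed it into one general result
\cite[Theorem 7]{Maurer}, from which he derived the bounded difference
inequality, a Bennett inequality and several further bounds.

Apart from calculus and Markov's inequality, this result rests on the
subadditivity of entropy, which on finite spaces is equivalent to Han's
inequality \cite{Han}. The usual proofs of subadditivity first establish an
auxiliary inequality: the log-sum inequality, the duality formula for entropy,
or the convexity of the entropy functional. They then split the entropy into
$n$ increments, by a telescopic product or by induction, and apply the
auxiliary inequality to each increment. The shortest version known to us uses
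duality; see \cite[Theorem 4.22]{BLM} and \cite[Section 3.3]{vH}.

In this note we prove Maurer's theorem, in its full generality, without the
auxiliary inequality and without the splitting. We start the system in thermal
equilibrium and let a heat bath resample its coordinates one after the other.
The system stays in equilibrium throughout. The inequality to be proved then
reads $\mathbb{E}[\ln W]\leq0$, where $W$ is a ratio of two probability
densities and therefore has mean one.

The construction has several antecedents. The resampling is one sweep of the
Gibbs sampler \cite{GG}. The closest use of it that we know is in Marton's
preprint \cite[Section 2]{Marton}. She bounds the decrease of relative entropy
along a process by conditional entropies taken at hybrids of two consecutive
states, with equality for a Gibbs sampler. Our process is stationary, so there
is no decrease, and we use the joint law of the two states instead. Our sweep
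is also a weighted analogue of the chains counted by Katz and Tao
\cite[Lemma 2.1]{KT}. For coordinate projections such a chain is determined by
its endpoints, and their count gives the Loomis--Whitney inequality. Passing
from an identity $\mathbb{E}[W]=1$ to an entropy inequality is familiar from
Jarzynski's work \cite{Jarzynski}. We have not found the sweep proof of
subadditivity in the literature, and it is the only part of this note for
which we claim novelty. None of the works just cited is needed for the proofs.

Section 2 contains the calculus. In Section 3 we prove the theorem and compare
the argument with the usual one. Section 4 recovers three of Maurer's tail
bounds, and a table of notation follows.

\section{Entropy and the log-Laplace transform}

Let $f$ be a bounded measurable function on a probability space
$(\Omega,\Sigma,\mu)$, and let $E$ denote integration with respect to $\mu$.
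For real $\beta$ the partition function, thermal expectation, thermal variance
and entropy are
\begin{align*}
Z_{\beta f}&=E[\e^{\beta f}], &
E_{\beta f}[g]&=E[g\e^{\beta f}]/Z_{\beta f},\\
\sigma^2_{\beta f}[g]&=E_{\beta f}[g^2]-(E_{\beta f}[g])^2, &
S_f(\beta)&=\beta E_{\beta f}[f]-\ln Z_{\beta f}.
\end{align*}
The first identity below is the fluctuation representation, whose use for
concentration Maurer credits to McAllester. The second is Herbst's argument.

\begin{lemma}\label{calculus}
For $\beta>0$,
\[
S_f(\beta)=\int_0^\beta\!\!\int_t^\beta\sigma^2_{sf}[f]\dd s\dd t
\quad\text{and}\quad
\ln E\bigl[\e^{\beta(f-Ef)}\bigr]
=\beta\int_0^\beta\frac{S_f(\gamma)}{\gamma^2}\dd\gamma .
\]
\end{lemma}

\begin{proof}
Put $L(s)=\ln Z_{sf}$. Since $f$ is bounded, we may differentiate under the
integral to get $L'=E_{sf}[f]$ and $L''=\sigma^2_{sf}[f]$. Thus $S_f=sL'-L$,
and so
\[
S_f'=s\,\sigma^2_{sf}[f],\qquad (L/s)'=S_f/s^2 .
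\]
Integrate both equations over $(0,\beta)$, using $S_f(0)=0$ and
$L(s)/s\to L'(0)=Ef$ as $s\to0$. In the first, write $s=\int_0^s\mathrm{d}t$
and exchange the integrals.
\end{proof}

\section{Product spaces}

From now on $(\Omega,\mu)$ is the product of arbitrary probability spaces
$(\Omega_k,\mu_k)$, $1\leq k\leq n$. We write $E_k$ for integration over the
$k$th coordinate with the others held fixed. Using $E_k$ in place of $E$ in the
definitions above gives $Z_{k,\beta f}$, $E_{k,\beta f}$,
$\sigma^2_{k,\beta f}$ and $S_{k,f}(\beta)$. Their values are functions which
do not depend on the $k$th coordinate.

\subsection{Resampling one coordinate}

Fix $\beta$ and set
\[
\rho=\e^{\beta f}/Z_{\beta f},\qquad \rho_k=\e^{\beta f}/Z_{k,\beta f}.
\]
These functions are bounded and bounded away from zero, and
$E[\rho]=E_k[\rho_k]=1$. By definition,
\begin{equation}\label{entropies}
S_f(\beta)=E_{\beta f}[\ln\rho],\qquad
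S_{k,f}(\beta)=E_{k,\beta f}[\ln\rho_k].
\end{equation}
Fubini's theorem gives $E[uE_k[v]]=E[E_k[u]v]$, and $E_k[\rho]\rho_k=\rho$.
Hence, for bounded measurable $g$,
\begin{equation}\label{invariance}
E_{\beta f}\bigl[E_{k,\beta f}[g]\bigr]
=E\bigl[\rho\,E_k[\rho_kg]\bigr]
=E\bigl[E_k[\rho]\,\rho_kg\bigr]
=E_{\beta f}[g].
\end{equation}
In words: if a random point has density $\rho$, and we redraw its $k$th
coordinate from the $\mu_k$-density $\rho_k$, keeping the other coordinates
fixed, then the new point again has density $\rho$.

\subsection{One sweep}

\begin{theorem}\label{subadditivity}
$\displaystyle S_f(\beta)\leq
E_{\beta f}\Biggl[\sum_{k=1}^nS_{k,f}(\beta)\Biggr]$.
\end{theorem}

\begin{proof}
Draw $X$ with density $\rho$, and redraw its coordinates $1,\dots,n$ in turn
as just described. Call the final point $Y$. The point reached after step $k$
is
\[
X^{(k)}=(Y_1,\dots,Y_k,X_{k+1},\dots,X_n),
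\]
and by \eqref{invariance} it has density $\rho$. By construction, the density
of $(X,Y)$ with respect to $\mu\otimes\mu$ is
$\rho(x)\prod_k\rho_k(x^{(k)})$, where $x^{(k)}$ is formed from $x$ and $y$ in
the same way. Consequently
\[
W=\frac{\rho(Y)}{\prod_k\rho_k(X^{(k)})}
\qquad\text{has mean}\qquad
\mathbb{E}[W]=\iint\rho(x)\rho(y)\dd\mu(x)\dd\mu(y)=1 .
\]
Since $Y$ and every $X^{(k)}$ have density $\rho$, equations
\eqref{entropies} and \eqref{invariance} give
\[
S_f(\beta)-\sum_kE_{\beta f}[S_{k,f}(\beta)]
=\mathbb{E}[\ln W]\leq\mathbb{E}[W-1]=0.\qedhere
\]
\end{proof}

The law of $(X,Y)$ is given by an explicit density, so the argument needs no
regularity assumption on the spaces $\Omega_k$.

\subsection{The general concentration theorem}

We can now prove \cite[Theorem 7]{Maurer}.

\begin{theorem}\label{main}
Let $f\in L_\infty[\mu]$ and $\beta>0$. Then
\begin{align*}
S_f(\beta)&\leq E_{\beta f}\Biggl[\sum_{k=1}^n
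\int_0^\beta\!\!\int_t^\beta\sigma^2_{k,sf}[f]\dd s\dd t\Biggr],\\
\ln E\bigl[\e^{\beta(f-Ef)}\bigr]
&=\beta\int_0^\beta\frac{S_f(\gamma)}{\gamma^2}\dd\gamma,
\end{align*}
and, for every real $t$,
\[
\Pr\{f-Ef>t\}\leq
\exp\biggl(\beta\int_0^\beta\frac{S_f(\gamma)}{\gamma^2}\dd\gamma
-\beta t\biggr).
\]
\end{theorem}

\begin{proof}
Take a bounded representative of $f$. The first identity of
Lemma~\ref{calculus}, applied on $(\Omega_k,\mu_k)$ with the other coordinates
fixed, shows that the $k$th double integral is $S_{k,f}(\beta)$. So the first
assertion is Theorem~\ref{subadditivity}. The second is in
Lemma~\ref{calculus}, and the third follows from it by Markov's inequality.
\end{proof}

\subsection{Comparison with the usual proof}

The duality proof of Theorem~\ref{subadditivity} has the following steps.
\begin{enumerate}
\item Prove that $E[\rho u]\leq E[\rho\ln\rho]$ for every density $\rho$ and
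every $u$ with $E[\e^u]=1$.
\item Introduce the partial averages $E_1\cdots E_k[\rho]$, and write
$\ln\rho$ as the telescopic sum of the functions
$u_k=\ln(E_1\cdots E_{k-1}[\rho]/E_1\cdots E_k[\rho])$.
\item Commute the operators $E_j$ to check that $E_k[\e^{u_k}]=1$.
\item Apply step 1 conditionally to each $u_k$, average with the help of
\eqref{invariance}, and sum.
\end{enumerate}
Maurer's proof uses the same partial averages, with the log-sum inequality in
place of duality. Of all this, the sweep keeps only \eqref{invariance}. At the
price of a second copy of $\Omega$, it involves no function other than the
densities $\rho$ and $\rho_k$ which already define the two sides of the
inequality. It makes one estimate, which is scalar and unconditional.

Because there is only one estimate, its loss can be read off. The variable
$1/W$ is the joint density of $(X,Y)$ divided by the product of the two
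marginal densities. So $-\mathbb{E}[\ln W]$ is the mutual information
$I(X;Y)$, and we have in fact proved the identity
\begin{equation}\label{exact}
S_f(\beta)+I(X;Y)=E_{\beta f}\Biggl[\sum_{k=1}^n
\int_0^\beta\!\!\int_t^\beta\sigma^2_{k,sf}[f]\dd s\dd t\Biggr].
\end{equation}
The entropy bound loses precisely what the system remembers of its initial
state after one sweep. On a finite space this loss is Han's dual total
correlation (see \cite{Austin}), and in terms of Shannon entropy the whole
argument is
\[
H(X)=H(Y)\geq H(Y\mid X)=\sum_kH\bigl(X_k\mid (X_j)_{j\neq k}\bigr).
\]

\section{Three sub-Gaussian inequalities}

For completeness we derive the bounded difference inequality in the form given
in \cite{Maurer}, together with the two inequalities which were new there
(Theorems 12 and 14). The variance estimates in this section are Maurer's.

Let $a_k\leq f\leq b_k$, where $a_k$ and $b_k$ are bounded measurable
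functions which do not depend on the $k$th coordinate. The choice in
\cite{Maurer} is the infimum and supremum of $f$ over that coordinate.

\begin{corollary}
Let $t>0$.
\begin{enumerate}
\item[(i)] With $v=\frac14\|\sum_k(b_k-a_k)^2\|_\infty$ we have
$\Pr\{f-Ef>t\}\leq\e^{-t^2/(2v)}$.
\item[(ii)] If $E_k[f]\geq(a_k+b_k)/2$ for all $k$, the same bound holds with
\[
v=\Bigl\|\sum_k(b_k-E_k[f])(E_k[f]-a_k)\Bigr\|_\infty .
\]
\item[(iii)] With $v=\|\sum_kE_k[(f-a_k)^2]\|_\infty$ we have
$\Pr\{Ef-f>t\}\leq\e^{-t^2/(2v)}$.
\end{enumerate}
For $v=0$ the bounds are read as $0$.
\end{corollary}

\begin{proof}
Suppose that $\sum_k\sigma^2_{k,sf}[f]\leq v$ almost surely for all $s\geq0$.
Theorem~\ref{main} gives $S_f(\gamma)\leq v\gamma^2/2$, and then
$\Pr\{f-Ef>t\}\leq\exp(v\beta^2/2-\beta t)$. Take $\beta=t/v$, or let
$\beta\to\infty$ if $v=0$. It remains to bound the variances.

Put $m_k(s)=E_{k,sf}[f]$. Expanding $E_{k,sf}[(b_k-f)(f-a_k)]\geq0$ gives
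\[
\sigma^2_{k,sf}[f]\leq(b_k-m_k(s))(m_k(s)-a_k)\leq(b_k-a_k)^2/4,
\]
which proves (i). Since $m_k'(s)=\sigma^2_{k,sf}[f]\geq0$, the hypothesis of
(ii) implies $m_k(s)\geq E_k[f]\geq(a_k+b_k)/2$. The function
$m\mapsto(b_k-m)(m-a_k)$ decreases to the right of $(a_k+b_k)/2$, so we may
replace $m_k(s)$ by $E_k[f]$ in the middle term. This proves (ii).

For (iii), put $h=f-a_k\geq0$. Then
\[
\sigma^2_{k,-sf}[f]\leq E_{k,-sf}[h^2]
=\frac{E_k[h^2\e^{-sh}]}{E_k[\e^{-sh}]}\leq E_k[h^2].
\]
The last step follows by integrating
$(h^2-\tilde h^2)(\e^{-sh}-\e^{-s\tilde h})\leq0$, where $\tilde h$ is $h$
evaluated at an independent copy of the $k$th coordinate. Now apply the first
paragraph to $-f$.
\end{proof}

\section{Table of notation}

\begin{tabular}{@{}ll@{}}
$E$, $E_k$ & integration over all coordinates, over the $k$th coordinate\\
$Z_{\beta f}$, $Z_{k,\beta f}$ & $E[\e^{\beta f}]$, $E_k[\e^{\beta f}]$\\
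$\rho$, $\rho_k$ & $\e^{\beta f}/Z_{\beta f}$, $\e^{\beta f}/Z_{k,\beta f}$\\
$E_{\beta f}[g]$, $E_{k,\beta f}[g]$ & $E[\rho g]$, $E_k[\rho_kg]$\\
$\sigma^2_{\beta f}$, $\sigma^2_{k,\beta f}$ & the corresponding variances\\
$S_f(\beta)$, $S_{k,f}(\beta)$ & $E[\rho\ln\rho]$, $E_k[\rho_k\ln\rho_k]$\\
$X$, $X^{(k)}$, $Y$ & the state before the sweep, after step $k$, at the end\\
$\mathbb{E}$ & expectation with respect to the law of $(X,Y)$
\end{tabular}

\end{document}
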